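\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Conj}[Thm]{Conjecture}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mx}{\mathcal{M}^{\rm ext}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Riem}{{\rm Riem}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\eps}{\varepsilon}

\title[Cosmic Censorship with Continuous Metrics and Bounded Curvature]{Strong Cosmic Censorship with Continuous Metrics and Bounded Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if a globally hyperbolic spacetime of dimension $n$ has a merely continuous extension, in whose coordinates the Riemann curvature of the original spacetime is in $L^p$ for some $p>n/2$, then it has a $W^{2,q}$ extension for every $q<p$. No bound on the connection and no modulus of continuity of the metric is assumed. This removes the hypothesis on the connection from Reintjes' theorem on Strong Cosmic Censorship with bounded curvature. In particular, Christodoulou's form of the conjecture implies the $C^0$ form with $L^p$ curvature for all $p>2$. The proof rests on a uniform regularity theorem for Lorentzian metrics of small oscillation, valid up to the boundary, in which the loss $q<p$ is shown to be necessary.
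\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the \emph{Strong Cosmic Censorship} (SCC) conjecture for the Einstein equations
\begin{equation}\label{Einstein}
R_{\mu\nu}-\tfrac12 Rg_{\mu\nu}+\Lambda_{\rm cosm}\, g_{\mu\nu}=8\pi T_{\mu\nu}
\end{equation}
under an $L^p$ bound on the curvature. The conjecture goes back to Penrose \cite{Penrose}, and its versions differ in the regularity required of an extension. Neither the matter model nor the meaning of ``generic'' enters our proofs, so we leave both unspecified. The strongest of the usual versions is the following.

\begin{Conj}[$C^0$ form]\label{C1}
The maximal Cauchy development of generic data has no extension with continuous Lorentzian metric.
\end{Conj}

Dafermos and Luk \cite{DL} showed that the Kerr Cauchy horizon is $C^0$-stable, so Conjecture \ref{C1} fails if the Kerr exterior is stable. One way to weaken it is to constrain the connection, as Christodoulou \cite{Chr} did.

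\begin{Conj}[Christodoulou's form]\label{C2}
The maximal Cauchy development of generic data has no extension with metric in $C^0\cap W^{1,2}_\loc$.
\end{Conj}

Conjecture \ref{C2} is open in general. Lipschitz extensions have been excluded for black hole interiors in \cite{Sb2,Sb3,LS}, and spherically symmetric $C^0\cap W^{1,s}_\loc$ extensions in \cite{CS2}. The recent preprint \cite{OAI} establishes future inextendibility in the sense of Conjecture \ref{C2} for Baire generic vacuum data near Kerr.

Reintjes \cite{Rei} proposed to constrain the curvature as well, and conjectured that generically there is no extension with Lipschitz metric and curvature in $L^p$. He proved, for $p>2$, that an extension with connection in $L^{2p}$ and curvature in $L^p$ gives rise to one with connection in $W^{1,p}$. For $p>4$ he obtained uniform bounds from a uniform $L^\infty$ bound on the connection. These results rest on the optimal regularity theorem of Reintjes and Temple \cite{RT1}, which requires an $L^{2p}$ connection also in its later forms \cite{RT2}, \cite[Thm.~A.1]{KRSV}. Every result just mentioned thus constrains the connection of the extension. Here we constrain the curvature alone.

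\begin{Conj}[$C^0$ form with $L^p$ curvature]\label{C3}
The maximal Cauchy development of generic data has no extension with continuous Lorentzian metric in which the curvature of the development is in $L^p$ up to the boundary.
\end{Conj}

The curvature in Conjecture \ref{C3} is computed inside the development, where the metric is smooth, so it makes sense however rough the extension is. For each $p$ this conjecture implies that of \cite{Rei}. Unlike the latter, it is not a formal consequence of Conjecture \ref{C2}. Our results, Theorems \ref{Thm1} and \ref{Thm2}, say the following in four dimensions.

\medskip\noindent{\bf Main Result (non-technical statement).} {\it Let $2<q<p$. If a maximal Cauchy development has no $W^{2,q}$ extension, then in every continuous extension its curvature fails to be in $L^p$. Moreover, uniform bounds on the oscillation of the metric and on the $L^p$ norm of the curvature produce extensions with uniform $W^{2,q}$ bounds. In particular, Conjecture \ref{C2} implies Conjecture \ref{C3} for every $p>2$.}\medskip

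Two other lines of work derive regularity from curvature. Anderson \cite{And} and Chen and LeFloch \cite{CL} construct $W^{2,p}$ coordinates in the interior of a spacetime. They use the Einstein equations and a pointwise curvature bound relative to a time function or an observer. Clarke \cite{Cla} and R\'acz \cite{Racz} construct extensions from H\"older or derivative bounds on the curvature in parallel frames. We use only an integral bound and no field equation, and we work up to the boundary.

\section{Statement of Results}\label{Sec2}

A \emph{spacetime} $(\M,g)$ is a smooth, connected, time-oriented, globally hyperbolic Lorentzian manifold of dimension $n\ge2$. A \emph{$C^0$ extension} is a smooth isometric embedding of $\M$ into a smooth $n$-manifold $\Mx$ with continuous Lorentzian metric, such that the boundary $\partial\M$ of $\M$ in $\Mx$ is non-empty. It is a \emph{$W^{2,q}$ extension} if the extended metric is also in $W^{2,q}_\loc$. A point of $\partial \M$ is a \emph{future boundary point} if it is the endpoint of a smooth timelike curve in $\Mx$ which otherwise lies in $\M$ and is future directed there. An extension with such a point is a \emph{future extension}.

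We say that \emph{the curvature is in $L^p$ at $z\in\partial\M$} if $z$ has a coordinate neighborhood $U\subset\Mx$ such that the components of $\Riem(g)$ belong to $L^p(U\cap\M)$.

\begin{Thm}\label{Thm1}
Let $n/2<q<p\le\infty$, and assume $(\M,g)$ has no future $W^{2,q}$ extension. Then, in every $C^0$ extension of $(\M,g)$, there is no future boundary point at which the curvature is in $L^p$. For extensions with locally H\"older continuous metric, the same holds with $q=p<\infty$.
\end{Thm}

To state the uniform version, write $x=(x^0,\ux)$, let $\eta$ be the Minkowski metric, and put $K=20n$. Given a function $f$ on $\R^{n-1}$ with $f(0)=0$ and Lipschitz constant at most $2$, we call
\[
D_\rho=\big\{x:\ |\ux|_\infty<\rho,\ \ f(\ux)-K\rho<x^0<f(\ux)\big\}
\]
a \emph{past domain of size $\rho$}. Its \emph{lid} is the graph of $f$ over $\{|\ux|_\infty<\rho\}$. A \emph{boundary chart} of an extension is a smooth chart whose range contains the closure of a past domain $D$, such that the lid lies in $\partial\M$ and $D$ lies in $I^+(\Sigma)\subset\M$ for a Cauchy hypersurface $\Sigma$. Every future $C^0$ extension has boundary charts in which $g$ is as close to $\eta$ as we please (see Section \ref{Sec4}).

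\begin{Thm}\label{Thm2}
Let $n/2<q<p<\infty$. There is $\delta_1=\delta_1(n,p,q)>0$ with the following property. Let $(\M_\theta,g_\theta)_{\theta\in\mathcal O}$ be a family of spacetimes, each having a $C^0$ extension with a boundary chart $D^\theta$ of size one in which
\begin{equation}\label{unif}
\|g_\theta-\eta\|_{L^\infty(D^\theta)}\le\delta_1,\qquad \|\Riem(g_\theta)\|_{L^p(D^\theta)}\le M .
\end{equation}
Then each $\M_\theta$ has a future $W^{2,q}$ extension, whose added points are covered by one chart onto $\Omega=(-r,r)^n$ centered at a future boundary point, with
\[
\|g_\theta-\eta\|_{L^\infty(\Omega)}\le\tfrac1{10},\qquad \|g_\theta\|_{W^{2,q}(\Omega)}\le C .
\]
Here $r>0$ and $C$ depend only on $n,p,q$ and $M$.
\end{Thm}

So if no family of extensions with uniform $W^{2,q}$ bounds exists, then no family satisfying \eqref{unif} exists. Since $W^{2,q}_\loc\subset C^0\cap W^{1,2}_\loc$ for $q>n/2$, and $W^{2,q}_\loc\subset C^1$ for $q>n$, Theorem \ref{Thm1} has the following consequence.

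\begin{Cor}\label{Cor}
Let $n=4$, and let $z$ be a future boundary point of any $C^0$ extension of $(\M,g)$.
\begin{enumerate}
\item[(a)] If $(\M,g)$ has no future extension with metric in $C^0\cap W^{1,2}_\loc$, then the curvature is not in $L^p$ at $z$ for any $p>2$.
\item[(b)] If $(\M,g)$ has no future extension with locally Lipschitz metric, then the curvature is not in $L^p$ at $z$ for any $p>4$.
\end{enumerate}
\end{Cor}

Consider the developments of small, generic, smooth, spherically symmetric perturbations of two-ended subextremal Reissner--Nordstr\"om data for the Einstein--Maxwell--scalar field system \cite{LO}. They have future $C^0$ extensions, but by \cite{Sb2} no future Lipschitz extensions. By (b), their curvature fails to be in $L^p$, $p>4$, in \emph{every} future $C^0$ extension, symmetric or not.

Similarly, \cite{OAI} shows that in a weighted $C^\infty$ neighborhood of two-ended Kerr data with fixed subextremal non-zero rotation, the vacuum data whose development has a future $C^0\cap W^{1,2}_\loc$ extension form a meagre set. The extensions there are connected and time-oriented, as ours will be. Granting that theorem, (a) gives the future version of Conjecture \ref{C3} near Kerr for all $p>2$.

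\subsection{Norms and conventions}
Sobolev norms are taken on components in the chart at hand, with respect to Lebesgue measure. For matrices, $|\cdot|$ is the Euclidean operator norm. We view the connection $\Gamma$ as a matrix valued $1$-form, so that $\Riem=d\Gamma+\Gamma\wedge\Gamma$. For $g\in W^{1,2p}_\loc$, $2p>n$, this is a distribution, which transforms as a tensor under $C^1$ diffeomorphisms of class $W^{2,r}_\loc$, $r>n$. We write $\|u\|_{s,B}=(|B|^{-1}\int_B|u|^s)^{1/s}$ for averaged norms. Unless stated otherwise, constants $c,C$ and those implicit in $O(\cdot)$ depend only on $n$ and the exponents.

\subsection{Strategy of Proof}
Continuity of $g$ does not prevent the coordinates from being boosted, slowly but without bound, as the boundary is approached (compare \cite{CS1}). The Jacobian of a regularizing transformation is then unbounded, and it amplifies the curvature. The main point is to show that this amplification is mild.

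We first construct an orthonormal coframe with small connection form by Uhlenbeck's continuity method \cite{Uhl}. The Lorentz group is not compact, so we must at the same time bound the Lorentz transformation relating this coframe to the coordinates. We show that it has small mean oscillation, and hence lies in $L^s$ for large $s$. This step is a Lorentzian relative of the rigidity estimates of John \cite{John} and Friesecke, James and M\"uller \cite{FJM}.

Next we mollify the coframe at all scales and absorb the change into a flow, in the manner of Moser \cite{Moser}. This yields coordinates in which the coframe is uniformly close to the identity. Two linear corrections then gain one derivative each. The second of these is a one-sided version of the theorem of Reintjes and Temple \cite{RT1}.

\subsection{Remarks}
(1) A $W^{2,p}$ extension has curvature in $L^p$. So for each $p_0\ge n/2$, a future $W^{2,p}$ extension exists for some $p>p_0$ if and only if a $C^0$ extension exists with curvature in $L^p$ at a future boundary point for some $p>p_0$. Past boundary points are treated by reversing time, and every extension has a future or a past boundary point \cite[Lemma 2.5]{Sb2}.

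(2) The H\"older case of Theorem \ref{Thm1} recovers the conclusion of \cite[Thm.~2.1]{Rei} without its hypothesis on the connection. Compared with \cite[Thm.~2.2]{Rei}, Theorem \ref{Thm2} drops the $L^\infty$ bound on the connection and lowers $p>4$ to $p>2$, at the price $q<p$. The non-smooth metrics admitted in \cite{Rei} are covered by Theorem \ref{ThmReg} below.

(3) The new extension is in general not the given one, and we do not claim that it solves \eqref{Einstein} beyond the boundary. The endpoint $p=n/2$ is not treated. Proposition \ref{Sharp} shows that $q<p$ is necessary in Theorem \ref{ThmReg}. We do not prove that it is necessary in Theorem \ref{Thm1}, where one is free to change the boundary point.

\section{Regularity in Lorentzian geometry without connection bounds}\label{Sec3}

For a metric close to $\eta$ on a past domain $D$, we declare $\partial_0$ future directed and consider the condition
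\begin{itemize}
\item[(P)] no past directed timelike $C^1$ curve in $D$ accumulates at the lid.
\end{itemize}
We say that a map $w$ from a subset of $D$ onto a past domain $D'$ \emph{respects the lids} if, whenever $w(x_k)$ converges to a point of the lid of $D'$, all accumulation points of $(x_k)$ lie on the lid of $D$.

\begin{Thm}\label{ThmReg}
Let $n/2<q<p<\infty$. There are $\delta_0,c,C>0$, depending only on $n,p,q$, such that the following holds. Let $D=D_1$ be a past domain, and let $g\in W^{1,2p}_\loc(D)$ be a Lorentzian metric satisfying {\rm (P)} and
\begin{equation}\label{small}
\|g-\eta\|_{L^\infty(D)}+\|\Riem(g)\|_{L^p(D)}\le\delta,\qquad 0<\delta\le\delta_0 .
\end{equation}
Then there are an open set $W$ with $D_c\subset W\subset D$, a past domain $D'$ of size between $c$ and $1$, and a $C^1$ diffeomorphism $w:W\to D'$ of class $W^{2,2q}_\loc$ which respects the lids, such that
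\begin{equation}\label{concl}
\sup_W|w-x|+\|w_*g-\eta\|_{W^{2,q}(D')}\le C\delta .
\end{equation}
If $g$ is smooth, $w$ can be chosen smooth. If in addition to \eqref{small} the $C^{0,\gamma}(D)$ seminorm of $g$ is at most $\delta$ for some $\gamma\in(0,1)$, one can take $q=p$, with constants depending on $n,p,\gamma$.
\end{Thm}

The assumption $g\in W^{1,2p}_\loc$ is qualitative: no constant depends on it, and it says nothing at the lid. For $f=0$ condition (P) is automatic, and the theorem gives uniform $W^{2,q}$ coordinates near interior points.

Throughout the proof we fix $\alpha=\frac12(1-\frac n{2p})>0$, and $m\in(1,p)$ with $\frac1m-\frac1n<\frac1{2p}$. We also fix $s\ge4$ so large that
\begin{equation}\label{expo}
\frac2s\le\frac1m-\frac1p,\qquad \frac1s\le\frac12-\frac1{2p},\qquad \frac6s\le\frac1q-\frac1p .
\end{equation}
In the H\"older case the last condition is dropped.

\subsection{Linear estimates and the Lorentz group}
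The height $h(x)=x^0-f(\ux)$ is $3$-Lipschitz. The map $\Psi(x)=(x^0+f(\ux),\ux)$ is bi-Lipschitz, preserves volume, and maps a box $Q$ onto $D$. A \emph{cell} $B$ is the image under $\Psi$ of a box in $Q$ homothetic to $Q$. It is a translate of a past domain, whose size we denote by $\rho_B$.

Let $B_*$ be the ball of radius $\frac12$ about $z_*=(-K/2,0)$. For $z\in B_*$ and $x\in\overline D$, the value $h(z+t(x-z))$ differs from $(1-t)h(z)+th(x)$ by at most $8\sqrt n(1-t)$, and $|h(z)+K/2|\le2$. Hence $z+t(x-z)\in D$ for $0\le t<1$, and $D$ is star-shaped with respect to $B_*$. The Sobolev and Morrey inequalities and Stein's extension theorem \cite{Stein} therefore hold on $D$ with constants independent of $f$. The same is true of the following two estimates, which also hold on all cells after scaling.

First, fix $\vartheta\in C_c^\infty(B_*)$ with integral one. For a $k$-form $u$, $k\ge1$, set
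\[
Tu(x)=\int\vartheta(z)\int_0^1t^{k-1}\,\iota_{x-z}u\big(z+t(x-z)\big)\,dt\,dz .
\]
By \cite{CM} (see also \cite{IL}), $T$ is bounded from $W^{j,r}(D)$ to $W^{j+1,r}(D)$ for $j\ge0$ and $1<r<\infty$, and
\begin{equation}\label{homotopy}
u=dTu+Tdu,\qquad\qquad Td\xi=\xi-\textstyle\int\vartheta\xi\quad\text{for functions }\xi .
\end{equation}
For a $1$-form $u$, the inner integral is the integral of $u$ along the segment from $z$ to $x$. By antisymmetry, $\int\vartheta\,Tu=0$.

Second, let $G$ be the identity component of the Lorentz group and $\mathfrak g$ its Lie algebra. Korn's inequality on domains star-shaped with respect to a ball \cite{KO}, applied to $\eta v$, gives for $v\in W^{1,2}(B;\R^n)$
\begin{equation}\label{Korn}
\min_{a\in\mathfrak g}\|Dv-a\|_{2,B}\le C\,\|\eta Dv+(Dv)^T\eta\|_{2,B}.
\end{equation}

For $L\in G$ we have $|L^{-1}|=|L|\ge1$ and $\det L=1$. Let $d_G$ be the left invariant distance on $G$ in which a path $k$ has length $\int|k^{-1}\dot k|$. Then
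\begin{equation}\label{dG}
|L-I|\le e^{d_G(L,I)}-1,\qquad d_G(L,I)\le C|L-I| .
\end{equation}
The first bound is Gronwall's inequality. The second is clear near $I$, and away from $I$ it follows by writing $L$ as a rotation times a boost.

Let $\Lambda:D\to G$ be continuous with $d_G(\Lambda,I)$ integrable. For each cell $B$ choose $L_B\in G$ minimizing $\|d_G(\Lambda,L_B)\|_{1,B}$, and define
\[
[\Lambda]_B=\sup_{\text{cells }B'\subset B}\|d_G(\Lambda,L_{B'})\|_{1,B'},\qquad N_0(\Lambda)=[\Lambda]_D+\|d_G(\Lambda,I)\|_{1,D}.
\]

\begin{Lem}\label{LemJN}
If $N_0(\Lambda)$ is sufficiently small, then for every cell $B$,
\begin{gather}
\|L_B^{-1}\Lambda-I\|_{s,B}\le C[\Lambda]_B,\qquad d_G(L_B,I)\le CN_0(\Lambda)\,(1+|\log\rho_B|),\label{JN1}\\
|L_B|^2\le C\rho_B^{-\alpha},\qquad \|\Lambda\|_{L^s(D)}\le C .\label{JN2}
\end{gather}
If moreover $[\Lambda]_B\le\rho_B^{\gamma'}$ for all cells and some $\gamma'>0$, then $|\Lambda|\le C(\gamma')$.
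\end{Lem}

\begin{proof}
The function $u=d_G(\Lambda,L_B)$ has mean at most $[\Lambda]_B$ on $B$. By the triangle inequality, its mean oscillation on each cell in $B$ is at most $2[\Lambda]_B$. The John--Nirenberg inequality \cite{JN} on the box $\Psi^{-1}(B)$ gives $\|\exp(cu/[\Lambda]_B)\|_{1,B}\le C$. Since $|L_B^{-1}\Lambda-I|\le ue^u$, the first estimate follows once $[\Lambda]_B\le c/2s$.

Choose cells $D=B_0\supset\dots\supset B_J=B$ with $\rho_{B_j}=2^{-j}$ for $j<J$ and $\rho_B\ge2^{-J}$. Averaging the triangle inequality over $B_{j+1}$ gives
\[
d_G(L_{B_j},L_{B_{j+1}})\le(2^n+1)[\Lambda]_{B_j},
\]
and likewise $d_G(L_D,I)\le N_0(\Lambda)$. Summation gives the second estimate, and \eqref{JN2} follows from \eqref{dG}. Under the last hypothesis the sum is bounded independently of $B$, and $L_B\to\Lambda(x)$ as $B$ shrinks to $x$.
\end{proof}

\subsection{A coframe with small connection}
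We identify a matrix field $e=(e^a_i)$ with the $\R^n$-valued $1$-form $e^a_i\,dx^i$, and $de$ denotes the exterior derivative of this form. Let $\sigma=(\eta g)^{1/2}=I+O(\delta)$, defined by the power series. Then $\eta\sigma$ is symmetric and $\sigma^T\eta\sigma=g$. So for $\Lambda\in W^{1,2p}_\loc(D;G)$, the coframe $e=\Lambda\sigma$ is orthonormal. Its connection form $\omega$ is $\mathfrak g$-valued and satisfies
\begin{equation}\label{structure}
de=-\omega\wedge e,\qquad d\omega+\omega\wedge\omega=e\,\Riem\,e^{-1},\qquad \omega=\Lambda\omega^0\Lambda^{-1}-d\Lambda\,\Lambda^{-1},
\end{equation}
where $\omega^0$ is the connection form of $\sigma$. We have no bound on $\omega^0$. Put
\[
N(\Lambda)=N_0(\Lambda)+\|\omega\|_{L^{2p}(D)}.
\]

\begin{Lem}\label{LemAP}
For all sufficiently small $\eps>0$ the following holds, with $C$ independent of $\eps$. Assume \eqref{small}, $\delta\le\eps$ and $N(\Lambda)\le\eps$. Then for every cell $B$,
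\begin{equation}\label{AP1}
[\Lambda]_B\le C\big(\rho_B^\alpha\,\|\omega\|_{L^{2p}(D)}+\osc_Bg\big).
\end{equation}
If also $T\omega=0$, then $\|\omega\|_{L^{2p}(D)}\le C\delta$.
\end{Lem}

\begin{proof}
Write $L=L_B$, $\rho=\rho_B$ and $L^{-1}\Lambda=I+b$. Let
\[
\kappa=\rho^\alpha\|\omega\|_{L^{2p}(D)}+\osc_Bg+\eps[\Lambda]_B\le C\eps .
\]
By Lemma \ref{LemJN}, $\|b\|_{s,B}\le C[\Lambda]_B$. The form $u=L^{-1}e=(I+b)\sigma$ satisfies $du=-L^{-1}\omega L\wedge u$. By H\"older's inequality, \eqref{expo} and \eqref{JN2},
\[
\rho\,\|du\|_{2,B}\le C\rho\,|L|^2\,\|\omega\|_{2p,B}\,\|u\|_{s,B}\le C\rho^{1-\alpha-\frac n{2p}}\|\omega\|_{L^{2p}(D)}\le C\kappa .
\]
By \eqref{homotopy} on $B$, the form $u$ is within $C\kappa$ of a gradient in the norm $\|\cdot\|_{2,B}$. Let $\bar\sigma$ be the mean of $\sigma$ over $B$. Since
\[
b=(u-\bar\sigma)-(\sigma-\bar\sigma)-b(\sigma-I),
\]
there is $v\in W^{1,2}(B;\R^n)$ with $\|b-Dv\|_{2,B}\le C\kappa$.

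Now $I+b\in G$ gives $\eta b+b^T\eta=-b^T\eta b$. The right hand side has $\|\cdot\|_{2,B}$ norm at most $C\|b\|_{4,B}^2\le C\kappa$. So \eqref{Korn} provides $a\in\mathfrak g$ with $\|b-a\|_{2,B}\le C\kappa$. Then $|a|\le C([\Lambda]_B+\kappa)$, and hence $|a|^2\le C\kappa$. Therefore
\[
(L\exp a)^{-1}\Lambda-I=\exp(-a)\,(I+b-\exp a)
\]
has $\|\cdot\|_{2,B}$ norm at most $C\kappa$. By \eqref{dG} and the minimality of $L_B$, we get $\|d_G(\Lambda,L_B)\|_{1,B}\le C\kappa$. The same estimate holds on each cell in $B$, and $\kappa$ does not increase on passing to a smaller cell. Thus $[\Lambda]_B\le C\kappa$. Absorbing the term $C\eps[\Lambda]_B$ gives \eqref{AP1}.

If $T\omega=0$, then $\omega=T(e\,\Riem\,e^{-1}-\omega\wedge\omega)$. Since $W^{1,m}\subset L^{2p}$,
\[
\|\omega\|_{L^{2p}}\le C\|\Lambda\|_{L^s}^2\|\Riem\|_{L^p}+C\|\omega\|_{L^{2p}}^2\le C\delta+C\eps\|\omega\|_{L^{2p}} .
\]
The last term can again be absorbed.
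\end{proof}

\begin{Prop}\label{PropFrame}
Under \eqref{small}, there is $\Lambda\in W^{1,2p}_\loc(D;G)$ with $N(\Lambda)\le C\delta$. In the H\"older case, $|\Lambda|\le C$.
\end{Prop}

\begin{proof}
Fix a small $\eps$ as in Lemma \ref{LemAP}, and let $\delta\le\eps$. If $T\omega=0$ and $N(\Lambda)\le\eps$, the lemma gives $[\Lambda]_D+\|\omega\|_{L^{2p}}\le C\delta$. Replace $\Lambda$ by $L_D^{-1}\Lambda$. This conjugates $\omega$ by a constant matrix of norm at most $2$ and preserves $T\omega=0$. After this replacement $N(\Lambda)\le C_1\delta$. We take $\delta_0$ so small that $C_1\delta_0\le\eps/2$.

For $0\le t<1$ put $g_t(x)=g(z_*+t(x-z_*))$. These metrics lie in $W^{1,2p}(D)$ and depend continuously on $t$ in that space. They satisfy \eqref{small}, since the $L^p$ norm of the curvature acquires the factor $t^{2-n/p}\le1$. Let $\mathcal I$ be the set of $t\in[0,1)$ for which some $\Lambda\in W^{1,2p}(D;G)$ satisfies $T\omega=0$ and $N(\Lambda)\le C_1\delta$ with respect to $g_t$. As $g_0$ is constant, $0\in\mathcal I$.

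\emph{$\mathcal I$ is open.} Let $t\in\mathcal I$, with associated $\Lambda$ and $\omega$. Let $\mathcal X$ be the space of $\xi\in W^{1,2p}(D;\mathfrak g)$ with $\int\vartheta\xi=0$. Send $(t',\xi)$ to $T\omega'\in\mathcal X$, where $\omega'$ is the connection form given by $\exp(\xi)\Lambda$ and $g_{t'}$. This map and its $\xi$-derivative are continuous. At $(t,0)$ the map vanishes and has derivative
\[
\xi\mapsto T\big([\xi,\omega]-d\xi\big)=-\xi+T[\xi,\omega].
\]
This is invertible, since $\|T[\xi,\omega]\|_{W^{1,2p}}\le C\eps\|\xi\|_{W^{1,2p}}$. By the implicit function theorem, for $t'$ near $t$ there is a solution of $T\omega'=0$ close to $\Lambda$ in $W^{1,2p}\subset L^\infty$. It satisfies $N\le\eps$, so the first paragraph gives $t'\in\mathcal I$.

\emph{$\mathcal I$ is closed in $[0,1)$.} Let $t_k\in\mathcal I$ converge to $t<1$. By \eqref{structure},
\[
|d\Lambda_k|\le C|\Lambda_k|\big(|\omega_k|+|\omega^0_k|\big).
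\]
So $\log|\Lambda_k|$ has gradient bounded in $L^{2p}$, and it is bounded in $L^1$ by \eqref{dG}. Hence $\Lambda_k$ is bounded in $L^\infty$, and then in $W^{1,2p}$. Along a subsequence, $\Lambda_k$ converges uniformly and $\omega_k$ converges weakly. The conditions $T\omega=0$ and $N\le C_1\delta$ pass to the limit.

Thus $\mathcal I=[0,1)$. As $t\to1$, the same compactness argument applies on every ball compactly contained in $D$. By Fatou's lemma, the limit $\Lambda$ satisfies $N(\Lambda)\le C_1\delta$ with respect to $g$. In the H\"older case \eqref{AP1} gives $[\Lambda]_B\le C\delta\rho_B^{\min(\alpha,\gamma)}$, and Lemma \ref{LemJN} bounds $\Lambda$.
\end{proof}

\subsection{Coordinates adapted to the coframe}
Let $e=\Lambda\sigma$ be the coframe of Proposition \ref{PropFrame}. It may be unbounded near the lid. We now find coordinates in which it is close to the identity.

\begin{Prop}\label{PropFlow}
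There is a $C^1$ diffeomorphism $y$ of $D_{1/2}$ onto an open subset of $\R^n$ such that, uniformly on $D_{1/2}$,
\[
y=x+O(\delta),\qquad Dy=(I+O(\delta))\,e .
\]
\end{Prop}

\begin{proof}
Choose a smooth function $\phi$, compactly supported in the unit ball about $(-10,0,\dots,0)$, with $\int\phi=1$ and $\int z\phi(z)\,dz=0$. A bump function times a suitable affine function will do.

Let $x_0\in D_{1/2}$, $|x-x_0|<\tau$ and $z\in\operatorname{supp}\phi$. Then $h(x+\tau z)\le h(x_0)+6\tau-10\tau<0$. So for $0<\tau\le\tau_0(n)$ all these points $x+\tau z$ lie in one cell $B$, of size $C\tau$. For such $(\tau,x)$ define the smooth fields
\[
e_\tau(x)=\int\phi(z)\,e(x+\tau z)\,dz,\qquad \xi_\tau(x)=\int\phi(z)\,e(x+\tau z)z\,dz .
\]
With $L=L_B$, \eqref{JN1} gives $\|L^{-1}e-I\|_{s,B}\le C\delta$. By the moment conditions on $\phi$,
\begin{equation}\label{moll}
L^{-1}e_\tau=I+O(\delta),\qquad L^{-1}\xi_\tau=O(\delta).
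\end{equation}
Hence $e_\tau$ is invertible, and the vector field $X_\tau=-e_\tau^{-1}\xi_\tau$ is $O(\delta)$.

Differentiating under the integral gives
\[
\partial_\tau e_\tau=d\xi_\tau+\int\phi(z)\,\iota_z\,de(x+\tau z)\,dz,
\]
while Cartan's formula gives $\mathcal L_{X_\tau}e_\tau=-d\xi_\tau+\iota_{X_\tau}de_\tau$. Adding these,
\[
\partial_\tau e_\tau+\mathcal L_{X_\tau}e_\tau=E_\tau,\qquad E_\tau(x)=\int\phi(z)\,\iota_{z+X_\tau(x)}\,de(x+\tau z)\,dz .
\]
Since $de=-\omega\wedge e$, we have $|E_\tau|\le C|L|\,\|\omega\|_{2p,B}$. With \eqref{moll} and \eqref{JN2} this gives
\begin{equation}\label{err}
|E_\tau e_\tau^{-1}|\le C|L|^2\,\delta\,\tau^{-\frac n{2p}}\le C\delta\,\tau^{\alpha-1}.
\end{equation}

Near each point of $D_{1/2}$ the coframe $e$ is of class $C^{0,2\alpha}$. So there $|X_\tau|+\tau|DX_\tau|\le C'\tau^{2\alpha}$ for small $\tau$, with $C'$ depending on the point. Thus $DX_\tau$ is locally integrable up to $\tau=0$, and $X_\tau$ generates a $C^1$ flow $\Phi_\tau$ on $D_{1/2}$ with $\Phi_0={\rm id}$. Since $|\Phi_\tau(x_0)-x_0|\le C\delta\tau<\tau/2$, the trajectories stay in the region where $X_\tau$ is defined, up to $\tau=\tau_0$. By uniqueness for ordinary differential equations, each $\Phi_\tau$ is injective, and its differential is invertible.

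The matrix $P_\tau=\Phi_\tau^*e_\tau=e_\tau(\Phi_\tau)D\Phi_\tau$ solves
\[
\partial_\tau P_\tau=(E_\tau e_\tau^{-1})(\Phi_\tau)\,P_\tau,\qquad P_0=e .
\]
By \eqref{err} and Gronwall's inequality, $P_{\tau_0}=(I+O(\delta))e$. For $\tau=\tau_0$ the cell $B$ has fixed size, so \eqref{JN1} and \eqref{moll} give $e_{\tau_0}=I+O(\delta)$. Take $y=\Phi_{\tau_0}$.
\end{proof}

The map $y$ need not be Lipschitz up to the lid. Nevertheless its image has a Lipschitz boundary there, because of (P).

\begin{Lem}\label{LemImage}
There are $c_0,\eps_0,C$, depending only on $n$, with the following property. Let $g$ be a continuous metric on $D=D_1$ satisfying {\rm (P)}. Let $y$ be a $C^1$ diffeomorphism of $D_{1/2}$ onto an open set, preserving the time orientation. Assume that $|g-\eta|$, $|y_*g-\eta|$ and $|y-x|$ are at most $\eps\le\eps_0$.

Then, after adding a constant of size at most $C\eps$ to $y^0$, the image contains a past domain $D'$ of size $c_0$. The map $y:y^{-1}(D')\to D'$ respects the lids, and $y_*g$ satisfies {\rm (P)} on $D'$. Moreover, $y(D_\rho)\subset D'_{2\rho}$ whenever $C\eps\le\rho\le c_0/2$.
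\end{Lem}

\begin{proof}
Let $V=y(D_{1/2})$ and $Z=\{|y|<\frac14\}$. If a sequence in $V\cap Z$ converges to a point outside $V$, its preimages can accumulate only on $\partial D_{1/2}\cap\{|x|\le\frac13\}$, which lies in the lid.

We claim that $y_2\in V$ whenever $y_1\in V\cap Z$, $y_2\in Z$ and $y_2^0-y_1^0\le-2|\uy_2-\uy_1|$. Otherwise the segment from $y_1$ to $y_2$ has a first point outside $V$. The part before this point pulls back to a past directed timelike curve accumulating at the lid, contrary to (P).

Now $V$ contains $y(-\eps,0)$, which is within $2\eps$ of the origin. By the claim, $V$ contains $(-6\eps,0)$ and all points $(-\frac18,\uy)$ with $|\uy|<\frac1{32}$. On the other hand $h\le3\eps$ on $V$, so $V$ contains no point $(\frac18,\uy)$ with $|\uy|<\frac1{32}$. By the claim again, within the cylinder $\{|y^0|\le\frac18,\ |\uy|<\frac1{32}\}$ the set $V$ equals $\{y^0<f'(\uy)\}$ for a $2$-Lipschitz function $f'$. It satisfies $f'\le f+3\eps$ and $|f'(0)|\le6\eps$.

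Subtract $f'(0)$ from $y^0$ and from $f'$, extend $f'$ with the same Lipschitz constant, and let $D'$ be its past domain of small size $c_0(n)$. By the first paragraph $y$ respects the lids, and (P) on $D'$ follows from (P) on $D$. Finally, if $x\in D_\rho$, then $|\uy(x)|_\infty<\rho+\eps$, and $y(x)$ lies below the graph by a positive amount at most $K\rho+6\eps$.
\end{proof}

\subsection{Two gains of regularity}
In the next two lemmas $D$ is a past domain of size one, $x$ denotes its coordinates, $2q>n$, and $\delta$ is small. Any two points of $D$ are joined in $D$ by a path of length at most $C$ times their distance. So a $C^1$ map on $D$ with differential $I+O(\delta)$ is a bi-Lipschitz diffeomorphism onto its image.

\begin{Lem}\label{LemOne}
Let $e$ be a continuous coframe on $D$ with $\|e-I\|_{L^\infty}+\|de\|_{L^{2q}}\le\delta$. Then there are a matrix field $A$ with $\|A-I\|_{W^{1,2q}}\le C\delta$ and a $C^1$ map $z=x+O(\delta)$ with $dz=Ae$.
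\end{Lem}

\begin{proof}
For $A=I+a$ with $a\in W^{1,2q}(D)$ we have
\[
d(Ae)=d(a\,dx)+H(a),\qquad H(a)=(I+a)\,de+da\wedge(e-dx).
\]
The map $H$ is affine, with $\|H(a)\|_{L^{2q}}\le C\delta(1+\|a\|_{W^{1,2q}})$. So the equation $a\,dx=-TH(a)$ has a solution with $\|a\|_{W^{1,2q}}\le C\delta$, by contraction. The form $H(a)=d(Ae-a\,dx)$ is closed, so $dTH(a)=H(a)$. Hence $d(Ae)=0$. Take $z=T(Ae)$ plus a suitable constant.
\end{proof}

\begin{Lem}\label{LemTwo}
Let $\|g-\eta\|_{W^{1,2q}(D)}+\|\Riem(g)\|_{L^q(D)}\le\delta$. Then there is a map $w$ with $\|w-x\|_{W^{2,2q}(D)}\le C\delta$ and $\|w_*g-\eta\|_{W^{2,q}(w(D))}\le C\delta$.
\end{Lem}

\begin{proof}
Write $w=x+v$, and define the $\R^n$-valued $1$-forms
\[
S_j=\Gamma^k_{ij}\,\partial_kw\,dx^i,\qquad J=(TS_j)\,dx^j .
\]
Since $\|TJ\|_{W^{2,2q}}\le C\delta(1+\|v\|_{W^{2,2q}})$ and $J$ is affine in $v$, the equation $v=TJ$ has a solution with $\|v\|_{W^{2,2q}}\le C\delta$.

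Now $d\Gamma=\Riem-\Gamma\wedge\Gamma$ is $O(\delta)$ in $L^q$, and therefore so is $dS_j$. Thus $U_j=TdS_j$ is $O(\delta)$ in $W^{1,q}$, and $dTS_j=S_j-U_j$. The symmetry of $\Gamma^k_{ij}$ gives $S_j\wedge dx^j=0$, so $dJ=-U_j\wedge dx^j$. Hence $dv=J+Y$, where $Y=T(U_j\wedge dx^j)$ is $O(\delta)$ in $W^{2,q}$. Differentiating once more,
\[
\partial_i\partial_jw-\Gamma^k_{ij}\partial_kw=\partial_iY_j-(U_j)_i ,
\]
which is $O(\delta)$ in $W^{1,q}\subset L^{2q}$.

The left hand side equals $-\Gamma'_{bc}\,\partial_iw^b\partial_jw^c$, where $\Gamma'$ is the connection in $w$-coordinates. Multiplication by $(Dw)^{-1}\in W^{1,2q}$ is bounded on $W^{1,q}$, and so is composition with the bi-Lipschitz map $w^{-1}$. Hence $\Gamma'$ is $O(\delta)$ in $W^{1,q}\cap L^{2q}$. The metric $g'=w_*g$ is $\eta+O(\delta)$ in $W^{1,2q}\cap L^\infty$, and $\partial g'$ is a sum of products of $g'$ and $\Gamma'$. The estimate follows.
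\end{proof}

\subsection{Proof of Theorem \ref{ThmReg}}
Let $e=\Lambda\sigma$ and $y$ be given by Propositions \ref{PropFrame} and \ref{PropFlow}. Then $y_*e=I+O(\delta)$ and $y_*g=\eta+O(\delta)$. The map $y$ preserves the time orientation because $\Lambda\in G$. Moreover,
\[
\det Dy=1+O(\delta),\qquad |Dy|+|(Dy)^{-1}|\le C|\Lambda| .
\]
The exterior derivative commutes with $C^1$ changes of coordinates, so \eqref{structure}, \eqref{expo} and \eqref{JN2} give
\begin{equation}\label{loss1}
\|d(y_*e)\|_{L^{2q}}\le C\big\||\Lambda|^3|\omega|\big\|_{L^{2q}(D)}\le C\delta .
\end{equation}

By Lemma \ref{LemImage}, the image of $y$ contains a past domain of size $c_0$. After a dilation by this fixed factor, Lemma \ref{LemOne} applies to $y_*e$ on it, and gives coordinates $z$ with $dz=Ae$. In these coordinates $g=(A^{-1})^T\eta A^{-1}$, which is $\eta+O(\delta)$ in $W^{1,2q}$. As a function of $x$, the map $z$ has differential $(A\circ y)e\in W^{1,2q}_\loc$. So the curvature transforms as a tensor from $x$ to $z$, and
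\begin{equation}\label{loss2}
\|\Riem(z_*g)\|_{L^q}\le C\big\||\Lambda|^4|\Riem(g)|\big\|_{L^q(D)}\le C\delta .
\end{equation}
In the H\"older case $\Lambda$ is bounded, so \eqref{loss1} and \eqref{loss2} hold with $q=p$.

Apply Lemma \ref{LemImage} to the change from $y$ to $z$, then Lemma \ref{LemTwo} on the resulting past domain, and then Lemma \ref{LemImage} once more, dilating by a fixed factor each time. Let $w$ be the composition of the three changes of coordinates, $D'$ the last past domain, and $W=w^{-1}(D')$. Then \eqref{concl} holds and $w$ respects the lids. The last assertion of Lemma \ref{LemImage} gives $W\supset D_c$.

Finally, suppose $g$ is smooth, and let $\chi=w^{-1}$. The transformation law
\[
\partial_b\partial_c\chi^k=\Gamma'^{\,a}_{bc}\,\partial_a\chi^k-\Gamma^k_{ij}(\chi)\,\partial_b\chi^i\partial_c\chi^j
\]
shows that $\chi\in W^{3,q}_\loc(D')\subset C^1(D')$. By mollifying with a partition of unity, we find smooth maps $\tilde\chi$ that approximate $\chi$ in $W^{3,q}$ as closely as prescribed on each member of a locally finite cover of $D'$ by closed balls. Diffeomorphisms $D'\to W$ form an open set in the strong $C^1$ topology \cite[Ch.~2, \S1]{Hirsch}. On each ball, the map $\chi\mapsto\chi^*g$ is continuous from $W^{3,q}$ to the algebra $W^{2,q}$. So we can choose a smooth diffeomorphism $\tilde\chi:D'\to W$ with
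\[
\|\tilde\chi^*g-\chi^*g\|_{W^{2,q}(D')}\le\delta,\qquad |\tilde\chi-\chi|\le\min\{\delta,\operatorname{dist}(\cdot,\partial D')\}.
\]
Then $\tilde\chi^{-1}$ has all the required properties.\hfill$\Box$

\subsection{The loss of integrability is necessary}

\begin{Prop}\label{Sharp}
Let $n\ge3$, $n/2<p<\infty$, $\delta>0$ and $f=0$. There is a smooth metric $g$ on $D$, continuous on $\overline D$ and satisfying {\rm (P)} and the bound in \eqref{small}, with the following property. For no $c>0$ is there a $C^1$ diffeomorphism $w$ of class $W^{2,2p}_\loc$, from an open set $W$ with $D_c\subset W\subset D$ onto a past domain $D'$, such that $w_*g\in W^{2,p}(D')$ and $(w_*g)^{-1}$ is bounded.
\end{Prop}

\begin{proof}
Put $u=x^0-x^1$ and $v=x^0+x^1$, and let $b\in\mathfrak g$ generate the boosts in the $(x^0,x^1)$-plane with $u\circ\exp(\tau b)=e^{-\tau}u$. For $k\ge k_0$ let $z_k=(-2^{-k},0)$, $R_k=2^{-k-2}$ and $\lambda_k=2^{k/2p}$. The balls $B(z_k,R_k)$ are disjoint. For $r_k$ small enough, there is a smooth function $\tau_k(r)$ which equals $\log\lambda_k$ for $r\le r_k$, vanishes for $r\ge R_k/2$, and satisfies $|r\tau_k'|\le1/k$. The map
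\[
\psi_k(x)=\exp\big(\tau_k(|x-z_k|)\,b\big)(x-z_k)
\]
has $D\psi_k=\exp(\tau_kb)(I+O(1/k))$. So $\psi_k^*\eta$ is flat and equals $\eta+O(1/k)$. It equals $\eta$ on $B(z_k,r_k)$ and outside $B(z_k,R_k/2)$.

Fix $\beta\in C_c^\infty(B(0,1))$ equal to $(x^2)^2$ on $B(0,\frac12)$. Define $g=\eta$ outside the balls, and on $B(z_k,R_k)$ put
\[
g=\psi_k^*\eta+H_k\,du^2,\qquad H_k=a_kr_k^2\,\beta\Big(\frac{x-z_k}{r_k}\Big),\qquad a_k=(2^{-k}r_k^{-n})^{1/p}.
\]
Then $a_kr_k^2\le2^{-k/p}$. The curvature is $O(a_k)$ on $B(z_k,r_k)$ and zero elsewhere. So $g$ is continuous on $\overline D$ and satisfies the bound in \eqref{small} if $k_0$ is large. Condition (P) holds because $x^0$ is a time function.

Let $\ell=d(u\circ\psi_k)$ on $B(z_k,R_k)$ and $\ell=du$ elsewhere. This is a smooth, nowhere vanishing null $1$-form. It is parallel outside the balls $B(z_k,r_k)$. On $B(z_k,r_k)$ we have $\ell=\lambda_k^{-1}du$ and $\nabla du=-\partial_vH_k\,du\otimes du$. Thus $\nabla\ell=\mu\,\ell\otimes\ell$, where
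\[
\int_D|\mu|^{2p}\le C\sum_k(\lambda_ka_kr_k)^{2p}r_k^n=C\sum_k2^{-k}r_k^{2p-n}<\infty .
\]
On $B(z_k,r_k/2)$ the metric is a plane wave, with covariant curvature tensor
\[
\pm\, a_k\lambda_k^2\,(\ell\wedge dx^2)\otimes(\ell\wedge dx^2).
\]

Suppose $w$ exists, and measure all components in $w$-coordinates. The measures $dw$ and $dx$ are comparable, since both are comparable to the volume form. Also $\Gamma\in L^{2p}(D')$, and
\[
\big|\partial\log(1+|\ell|^{-1})\big|\le C(|\Gamma|+|\mu|)\in L^{2p}(D').
\]
By Morrey's inequality, $|\ell|\ge c'>0$ on $D'$. At each point take an orthonormal frame with bounded components and timelike vector $V$. On $B(z_k,r_k/2)$, the form $\iota_V(\ell\wedge dx^2)$ has $g$-length $|\ell(V)|$, which is comparable to $|\ell|$. So $|\Riem|\ge c''a_k\lambda_k^2$ there. Since $(a_k\lambda_k^2)^pr_k^n=1$ and $W$ contains all but finitely many of these balls, $\Riem\notin L^p(D')$. This contradicts $w_*g\in W^{2,p}(D')$.
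\end{proof}

\section{Proof of Theorems \ref{Thm1} and \ref{Thm2}}\label{Sec4}

\subsection{Proof of Theorem \ref{Thm2}}
We drop the index $\theta$ and take $\delta_1=\delta_0/2$, with $\delta_0$ from Theorem \ref{ThmReg}, decreased if necessary.

We first check (P). A past directed timelike curve of $\M$ that starts at $x_0$ and stays in $D\subset I^+(\Sigma)$ remains in $J^-(x_0)\cap J^+(\Sigma)$. This is a compact subset of $\M$, so the curve cannot accumulate at $\partial\M$. Vertical lines in $D$ do reach the lid. Hence $\partial_0$ is future directed in $\M$, and (P) holds.

Choose $\lambda\le1$ with $\lambda^{2-n/p}M\le\delta_0/2$. In the coordinates $x/\lambda$, the set $D_\lambda$ is a past domain of size one, on which $\lambda^{-2}g$ satisfies \eqref{small} with $\delta=\delta_0$. Theorem \ref{ThmReg} gives a smooth chart $w:W\to D'$ of $\M$ which respects the lids. By Stein's theorem, $w_*(\lambda^{-2}g)$ extends to a symmetric matrix field $\hat g$ on $\R^n$ with $\|\hat g-\eta\|_{W^{2,q}}\le C\delta_0$. Since $q>n/2$, the field $\hat g$ is continuous, and $|\hat g-\eta|\le\frac1{10}$ for $\delta_0$ small.

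Let $\Omega_0=(-c,c)^n$, so that $\Omega_0\cap D'$ is the part of $\Omega_0$ below the lid of $D'$. Form $\M'$ from the disjoint union of $\M$ and $\Omega_0$ by identifying each $\zeta\in\Omega_0\cap D'$ with $w^{-1}(\zeta)$.

We show that $\M'$ is Hausdorff, that is, that the identification has closed graph. Let $\zeta_k\in\Omega_0\cap D'$ converge to $\zeta\in\Omega_0$, and let $w^{-1}(\zeta_k)$ converge to a point of $\M$. If $\zeta\in D'$, that point is $w^{-1}(\zeta)$. Otherwise $\zeta$ lies on the lid of $D'$. Since $w$ respects the lids, a subsequence of $w^{-1}(\zeta_k)$ then converges in $\Mx$ to a point of $\partial\M$. This is impossible, because $\Mx$ is Hausdorff.

So $\M'$ is a connected smooth manifold containing $\M$. The metrics $g$ and $\lambda^2\hat g$ agree on the overlap and define a $W^{2,q}_\loc$ Lorentzian metric on $\M'$. The negative $w^0$-axis is timelike, lies in $I^+(\Sigma)$, and has no endpoint in $\M$ as it approaches $w=0$. It is therefore future directed. Hence $w=0$ is a future boundary point, and $\partial_{w^0}$ extends the time orientation of $\M$ to $\M'$. The coordinates $\lambda w$ give the stated bounds, with $r=c\lambda$.\hfill$\Box$

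\subsection{Proof of Theorem \ref{Thm1}}
We may assume $p<\infty$. Suppose that in some $C^0$ extension the curvature is in $L^p(U\cap\M)$, where $U$ is a coordinate neighborhood of a future boundary point $z$. Replacing $\Mx$ by $\M\cup U$, we may assume that the curvature is in $L^p$ at every point of $\partial\M$.

We use the following result of Sbierski \cite[Prop.~2.2]{Sb1}, \cite[Prop.~2.6]{Sb2}. Let $\Sigma$ be a Cauchy hypersurface and $\delta>0$. Then there is a chart of $\Mx$ onto a box centered at $z$, in which the metric components differ from those of $\eta$ by less than $\delta$, together with a Lipschitz function $f$. The region below the graph of $f$ lies in $I^+(\Sigma)$, the graph consists of future boundary points, and the graph is achronal in the box.

For small $\delta$, achronality with respect to straight segments shows that $f$ has Lipschitz constant at most $2$. Translate the coordinates so that $f(0)=0$. Then for small $\lambda$, the set $D_\lambda$ is a boundary chart in which $\|g-\eta\|_{L^\infty}\le\delta_1$ and $\Riem(g)\in L^p$. Apply Theorem \ref{Thm2} to $\lambda^{-2}g$ in the coordinates $x/\lambda$. This produces a future $W^{2,q}$ extension of $(\M,g)$, contrary to our assumption.

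If the extended metric is locally H\"older continuous, the dilation also makes its H\"older seminorm small. The H\"older case of Theorem \ref{ThmReg} then applies in the proof of Theorem \ref{Thm2}, and gives a future $W^{2,p}$ extension.\hfill$\Box$

\section*{Conclusion}
For $p>n/2$, an $L^p$ bound on the curvature turns a continuous extension into a $W^{2,q}$ extension for every $q<p$, with no assumption on the connection. Cosmic censorship at the level of $W^{2,q}$, and in particular Christodoulou's form of it, therefore forces the curvature to blow up in every continuous extension. It remains open whether Conjecture \ref{C2} also implies Conjecture \ref{C3} at the scale invariant exponent $p=2$.

\end{document}
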